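\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An all-time comparison between spatial coalescents\\ and branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At small times, the number of blocks of a $\La$-coalescent is governed by a continuous-state branching process. We show that for spatial coalescents this connection holds at all times, provided lineages can escape from one another. For the spatial Kingman coalescent, with arbitrary rates and an arbitrary Poisson sample, the mean number of blocks at each site and time lies between $u$ and $(1+\frac32G)u$. Here $u$ is the log-Laplace function of a branching process and $G$ is a truncated Green function. Bounds of the same kind hold for every $\La$ that comes down from infinity, and for coalescing random walks. It follows that an opinion in the voter model on $\Z^d$, $d\ge3$, reaches any given set with the same probability as a critical branching random walk, up to constants depending only on $d$. We also show that the number of coalescing walks surviving from a subset of $\Z^d$ is comparable to its capacity.
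\end{abstract}

\noindent\emph{Keywords.} $\La$-coalescents, spatial coalescents, continuous-state branching processes, coalescing random walks, voter model, particle representation, capacity.

\section{Introduction and main results}

The $\La$-coalescents of Pitman \cite{pit} and Sagitov \cite{sag} describe the ancestry of a population of fixed size. Families in such a population are dependent, unlike those of a branching process, yet the two models are closely related. Bertoin and Le Gall \cite{blg} found that Schweinsberg's criterion \cite{sch} for coming down from infinity is the extinction criterion of a continuous-state branching process (CSBP). Berestycki, Berestycki and Limic \cite{bbl2} explained this by a coupling. They also showed \cite{bbl1,bbl2} that at small times the number of blocks follows the log-Laplace equation of the CSBP.

The restriction to small times cannot be avoided there, because a family eventually fills the whole population. In a population spread over space, however, a family can grow forever and remain rare everywhere. It is then natural to ask whether the branching description holds at all times, at every site and for every sample. The goal of this paper is to prove that it does. The error is an explicit factor which depends only on how long two lineages can stay together. No scaling limit is taken, and for binary mergers no homogeneity or reversibility is needed.

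The proof uses a particle representation in which each merger has a randomly chosen survivor. This leads to an exact formula for the ratio between the density of blocks and its branching prediction. We then bound that ratio one path at a time.

Throughout, $\ip gh=\sum_xg(x)h(x)$ and $\|h\|^2=\ip hh$. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

\subsection{Spatial coalescents and CSBPs}

Let $S$ be a countable set of sites. Let $q(x,y)$, $x\neq y$, be the jump rates of a nonexplosive Markov chain on $S$, which we call the walk. Put $q(x,x)=0$ and $q(x)=\sum_yq(x,y)<\infty$. Write $p_t(x,y)$ for the transition probabilities, and
\[
Lh(x)=\sum_yq(x,y)h(y)-q(x)h(x),\qquad L^*h(x)=\sum_yh(y)q(y,x)-q(x)h(x).
\]
On $\Z^d$ we always use simple random walk with total jump rate $1$.

Let $\La$ be a probability measure on $[0,1]$, let $\lambda_{n,k}=\int p^{k-2}(1-p)^{n-k}\La(dp)$, and let $\gamma:S\to[0,\infty)$. In the \emph{spatial $\La$-coalescent} of Limic and Sturm \cite{ls}, blocks move as independent walks. When $n$ blocks are at a site $x$, each $k$-tuple of them merges at rate $\gamma(x)\lambda_{n,k}$. The case $\La=\delta_0$ is the spatial Kingman coalescent, also called the structured coalescent.

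The sample consists of particles, each of which starts as a block of its own. At time $0$ there is a Poisson number of them at $x$, with mean $f(x)<\infty$. Further particles are born at $x$ at a rate $j_t(x)$, continuous in $t$. Let $N_t(x)$ be the number of blocks at $x$ at time $t$, and let
\[
\rho_t(x)=\E N_t(x).
\]

The branching mechanism associated with $\La$ is
\[
\psi(\theta)=\int_{[0,1]}(e^{-\theta p}-1+\theta p)\,p^{-2}\La(dp),\qquad\theta\in\mathbb R,
\]
where the integrand is $\theta^2/2$ at $p=0$. Without space, the coalescent comes down from infinity exactly when Grey's condition
\begin{equation}\label{grey}
\int_1^\infty\frac{d\theta}{\psi(\theta)}<\infty
\end{equation}
holds. Its number of blocks is then asymptotic, as $t\to0$, to the solution $v(t)$ of $v'=-\psi(v)$, $v(0+)=\infty$; see \cite{bbl1}. The spatial analogue of $v$ is the minimal nonnegative solution of
\begin{equation}\label{pde}
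\partial_tu=L^*u-\gamma\,\psi(u)+j,\qquad u_0=f.
\end{equation}
This is the log-Laplace equation of a system of CSBPs, one at each site, linked by migration. We measure the time that lineages can spend together by
\begin{equation}\label{G}
G_t=\sup_x\int_0^t\sup_y\,\gamma(y)p_s(x,y)\,ds,
\end{equation}
and we write $g_t$ for this quantity when $\gamma\equiv1$. On $\Z^d$ we have $g_t=\int_0^tp_s(0,0)\,ds$, which is bounded if $d\ge3$.

\begin{theorem}\label{T1}
Let $\La=\delta_0$. For all $q$, $\gamma$, $f$ and $j$, and for all $t\ge0$ and $x\in S$ with $G_t<\infty$,
\[
u_t(x)\le\rho_t(x)\le\bigl(1+\tfrac32G_t\bigr)\,u_t(x).
\]
\end{theorem}

For example, take colonies of size $n$ on $\Z^d$, $d\ge3$, so that $\gamma=1/n$. The branching equation is then correct with relative error $O(1/n)$, uniformly in time, space and the sample. The order $G_t$ of the error cannot be improved. For constant $f$ and $\gamma$, and $j=0$, the ratio $\rho_t/u_t$ is of order $\sqrt t$ on $\Z$ and $\log t$ on $\Z^2$, by \cite{bg} and Lemma~\ref{Lcouple}(ii) below.

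With multiple mergers, we need slightly more than boundedness of $g_t$.

\begin{theorem}\label{T2}
Let $\gamma\equiv1$ and $j\equiv0$. Assume that $q$ is symmetric, that $q(x)\le1$, and that for some $C_0,\delta>0$,
\begin{equation}\label{heat}
p_t(x,y)\le C_0\,t^{-1-\delta}\qquad\text{for all }t,x,y.
\end{equation}
If \eqref{grey} holds, there is $C=C(\La,C_0,\delta)$ such that for all $f$, $t$ and $x$,
\[
C^{-1}u_t(x)\le\rho_t(x)\le C\,u_t(x).
\]
Without \eqref{grey}, the same holds for bounded $f$, with $C$ depending also on $\sup f$.
\end{theorem}

This applies to $\Z^d$, $d\ge3$, and requires no regularity of $\La$. Letting $f\uparrow\infty$, we see that the density of blocks started from infinitely many particles per site is comparable to the speed $v(t)$ on the whole of $(0,\infty)$.

If blocks merge as soon as they meet, we obtain \emph{coalescing random walks}. Let $\rho^\infty_t(x)$ be the probability that $x$ is occupied at time $t$ in this system, with the same Poisson sample. Let $U$ be the minimal nonnegative solution of
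\begin{equation}\label{U}
\partial_tU=L^*U-U^2+j,\qquad U_0=f.
\end{equation}

\begin{theorem}\label{T3}
Let $q$ be symmetric.
\begin{enumerate}
\item[\rm(i)] If $q(x)$, $f$ and $j$ are bounded by $1$, then
\[
\tfrac15\,U_t(x)\le\rho_t^\infty(x)\le(1+3g_t)\,U_t(x).
\]
\item[\rm(ii)] Start one walk from every site. Then each site is occupied at time $t$ with probability at most $3g_t/t$. If $S$ is an infinite, connected, locally finite graph and each edge has rate $1$, this probability is at most $8/\sqrt t$.
\end{enumerate}
\end{theorem}

We give two consequences. In the voter model, each site $z$ adopts the opinion of $y$ at rate $q(z,y)$. Let $\pi_K(x)$ be the probability that the opinion initially held by $x$ alone is ever held in $K\subset S$. Let $h_K(x)$ be the probability that a critical branching random walk started from $x$ ever visits $K$. Its particles follow the walk, die at rate $1$ and split in two at rate $1$.

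\begin{coro}\label{Cvoter}
Assume that $q$ is symmetric, $q(x)\le1$ and $g_\infty<\infty$. For all $K\subset S$ and $x\in S$,
\[
\tfrac1{10}\,h_K(x)\le\pi_K(x)\le2(1+3g_\infty)\,h_K(x).
\]
In particular, on $\Z^4$ we have $\pi_{\{0\}}(x)\asymp(|x|^2\log|x|)^{-1}$ for $|x|\ge2$.
\end{coro}

For a finite set $A\subset\Z^d$, let $N^A_t$ be the number of coalescing walks left at time $t$, when one walk starts from each point of $A$. Put
\[
\Cp_t(A)=\inf\bigl\{-\ip h{Lh}+t^{-1}\|h\|^2:\ h\in\ell^2(\Z^d),\ h=1\text{ on }A\bigr\}.
\]

\begin{coro}\label{Ccap}
For every $d\ge1$, every finite $A\subset\Z^d$ and every $t\ge1$,
\[
\E N_t^A\asymp\Cp_t(A)/\Cp_t(\{0\}),
\]
with constants depending only on $d$. If $d\ge3$, the mean number of walks that survive forever is comparable to the Newtonian capacity of $A$.
\end{coro}

The relation between coalescing walks and equation \eqref{U} has a long history. Bramson and Griffeath \cite{bg} found the asymptotic density on $\Z^d$ when all sites start occupied. Van den Berg and Kesten \cite{vdbk} treated delayed coalescence. Hermon, Li, Yao and Zhang \cite{hlyz} obtained exact asymptotics on transient unimodular transitive graphs, and bounds on the spatially averaged density more generally. Occupation probabilities on general graphs were studied by Benjamini et al.\ \cite{ben}. For spatial $\La$-coalescents, Limic and Sturm \cite{ls} considered large tori, and Angel, Berestycki and Limic \cite{abl} considered a large sample from a single site. Barnes, Mytnik and Sun \cite{bms} showed that an equation like \eqref{pde} gives the small-time behavior of Brownian motions which coalesce according to their local time.

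Forward in time, the rescaled voter model converges to super-Brownian motion \cite{cdp,bcl}. Merle \cite{merle} used this to find the asymptotics of $\pi_{\{0\}}(x)$ for $d=2,3$, and gave less precise estimates for $d\ge4$. To our knowledge the upper bound for $d=4$ was not known. The function $h_K$ is much better understood \cite{ll,zhu}, and Corollary~\ref{Cvoter} transfers estimates for it to the voter model.

Several of these works give exact constants in their own settings, which our bounds do not. What is new here is a pointwise upper bound that matches the branching prediction for every sample and at every time. The lower bounds are easier, and those in Section~\ref{Slower} use the classical second moment method.

\medskip
\noindent\emph{Organization and contents of the paper.}
Section~\ref{Sprel} sets up the particle representation and the second moment bounds. Section~\ref{Scomp} contains the formula for the ratio (Proposition~\ref{Pratio}), the main estimate (Proposition~\ref{Psurv}) and the proofs of Theorems~\ref{T1} and~\ref{T2}. Section~\ref{Scons} treats coalescing random walks. An analytic estimate needed for Corollary~\ref{Ccap} is proved in the Appendix.

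\section{Preliminaries}\label{Sprel}

\subsection{Reduction to finitely many sites}

The merger rates satisfy
\begin{equation}\label{cons}
\lambda_{n,k}=\lambda_{n+1,k}+\lambda_{n+1,k+1},
\end{equation}
so any subfamily of the blocks evolves as a spatial coalescent. Fix a finite set $S'\subset S$. Keep only the blocks containing a particle whose trajectory has so far stayed in $S'$. These blocks form a spatial coalescent on $S'$ in which the walk is killed when it leaves $S'$. As $S'\uparrow S$, their number at $x$ increases to $N_t(x)$. The same is true for coalescing random walks. Likewise, the solution of \eqref{pde} on $S'$, with zero values outside, increases to $u$. Killing can only decrease $p_t$ and $G_t$.

It is therefore enough to prove Theorems~\ref{T1}--\ref{T3} for these truncated systems. In their proofs, $S$ is finite and we allow $q(x)\ge\sum_yq(x,y)$. Only finitely many particles are then born in bounded time. Equation \eqref{pde} is a cooperative system of ordinary differential equations, so it obeys the comparison principle. If $q$ is symmetric, then $L^*=L$, $L1\le0$ and $\sum_yp_t(y,x)\le1$.

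\subsection{Particle representation}\label{Spart}

Give each particle an independent walk, started at its time and place of birth. When $n$ living particles are at $x$, each $k$-tuple of them meets at rate $\gamma(x)\lambda_{n,k}$. One of the $k$, chosen uniformly, survives and keeps following its own walk. The others die. The numbers of living particles have the law of $(N_t)$, and we use the same notation for them. In particular, $N_t$ is dominated by a system of independent walks.

We write $\eta$ for a configuration of counts, $\delta_z$ for one particle at $z$, and $\mathcal A_t$ for the generator of $(N_t)$, births included.

\begin{lemma}\label{Lcouple}
{\rm(i)} One can couple the process $N$ started from $\eta$, the process $N'$ started from $\eta+\delta_z$, and a walk $\omega'$ started from $z$, so that $\omega'$ is independent of $N$ and
\[
N_s\le N'_s\le N_s+\delta_{\omega'_s}\qquad\text{for all }s.
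\]
{\rm(ii)} For every $\La$ and $\gamma$, we have $\rho^\infty\le\rho$.
\end{lemma}

\begin{proof}
(i) Let the extra block follow $\omega'$ until it first takes part in a merger. From then on set $N'=N$. By \eqref{cons}, the counts of the original blocks jump at the rates of $\mathcal A_s$, wherever $\omega'$ is and whether or not the extra block has merged. They never jump together with $\omega'$. Hence $N$ and $\omega'$ are independent.

(ii) In the spatial $\La$-coalescent, mark one block at each initially occupied site. Mark a newborn particle if its site has no marked block. A mark is kept through mergers, and is erased if its block jumps to a site that already has a marked block. The marks perform coalescing random walks.
\end{proof}

\subsection{The branching equation and lower bounds}\label{Slower}

From now on we fix a time $T$ and a site $x$. Let $\mathbf P_{r,y}$ and $\bE_{r,y}$ refer to a walk $\omega$ started from $y$ at time $r$. Let
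\[
\mu(dr,\{y\})=f(y)\,\delta_0(dr)+j_r(y)\,dr
\]
be the intensity of births. For $b:S\to[0,\infty)$, let $u^b$ solve
\[
\partial_tu^b=L^*u^b-b\,(u^b)^2+j,\qquad u^b_0=f.
\]
Thus $U=u^1$, and $u=u^{\gamma/2}$ when $\La=\delta_0$. Put
\[
\Phi_{r,t}(\omega)=\exp\Bigl(-\int_r^tb(\omega_s)\,u^b_s(\omega_s)\,ds\Bigr).
\]
The Feynman--Kac formula reads
\begin{equation}\label{FK}
u^b_t(z)=\int_{r\le t}\mu(dr,dy)\,\bE_{r,y}[\Phi_{r,t};\ \omega_t=z].
\end{equation}

\begin{lemma}\label{Llower}
If $\gamma\equiv1$, then $\rho\ge U$ for every $\La$. Under the assumptions of Theorem~\ref{T3}(i), $\rho^\infty\ge U/5$.
\end{lemma}

\begin{proof}
Take $b\equiv1$. The function $\Psi_t(z)=\bE_{t,z}[\Phi_{t,T}^2;\omega_T=x]$ satisfies $\partial_t\Psi=-L\Psi+2U\Psi$. Hence $\frac d{dt}\ip U\Psi=\ip{j+U^2}\Psi$, and
\[
U_T(x)=I+J,\qquad I=\ip f{\Psi_0}+\int_0^T\ip{j_t}{\Psi_t}\,dt,\qquad J=\int_0^T\ip{U_t^2}{\Psi_t}\,dt.
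\]
In this proof each particle moves with its block. Give a particle born at time $r$ the weight $\Phi_{r,T}$ of its trajectory. For a block $B$ located at $x$ at time $T$, let $Z_B$ be its total weight. By \eqref{FK}, $\E\sum_BZ_B=U_T(x)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
U_T(x)^2\le\E N_T(x)\cdot\E\sum_BZ_B^2.
\end{equation}
Expand $Z_B^2$ as a sum over ordered pairs of particles. The diagonal terms contribute $I$. Two distinct particles move independently until they merge, and together afterwards. We sum over the time and place of their merger and drop the condition that they did not merge earlier. By \eqref{FK} and the Mecke formula for Poisson processes, distinct pairs contribute at most $J$ when $\gamma\equiv1$. So \eqref{CS} gives $\rho_T(x)\ge U_T(x)$.

For coalescing random walks, two particles merge when they start together, when one is born on top of the other, or when one jumps onto the other. Write $Qh(z)=\sum_yh(y)q(y,z)$. The same argument bounds the contribution of distinct pairs by $I'+J'$, where
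\[
I'=\ip{f^2}{\Psi_0}+2\int_0^T\ip{Uj}{\Psi}\,dt,\qquad J'=2\int_0^T\ip{U\,QU}{\Psi}\,dt.
\]
By comparison $U\le1$, so $I'\le2I$. Since $4U\,QU\le Q(U^2)+4U^2$,
\[
\frac d{dt}\ip{U^2}{\Psi}=\ip{2U\,QU-Q(U^2)-qU^2+2Uj}{\Psi}\le\ip{-2U\,QU+4U^2+2Uj}{\Psi}.
\]
Integrating gives $J'\le I'+4J$. Hence $\E\sum_BZ_B^2\le5I+4J\le5U_T(x)$, and we conclude by \eqref{CS}.
\end{proof}

\section{The comparison}\label{Scomp}

\subsection{A formula for the ratio}

We return to the representation of Section~\ref{Spart}. Fix a path $\omega$ in $S$, defined up to time $T$ and with finitely many jumps. At time $t$, add to a configuration $\eta$ a tagged particle whose walk is $\omega$. Let $H^\omega_t(\eta)$ be the probability that the tagged particle is alive at time $T$. It depends on $\omega$ only through its restriction to $[t,T]$. Define
\[
\sigma_t(\omega)=\E H_t^\omega(N_t),\qquad M_t(\omega)=\E\bigl[N_t(\omega_t)\,H_t^\omega(N_t-\delta_{\omega_t})\bigr].
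\]
Define also a measure on pairs (birth time, path) by
\[
\bQ(dr,d\omega)=\int_y\mu(dr,dy)\,\mathbf P_{r,y}(d\omega)\,\Phi_{r,T}(\omega)\,\one_{\{\omega_T=x\}},\qquad r\le T.
\]
By \eqref{FK}, its total mass is $u^b_T(x)$.

\begin{proposition}\label{Pratio}
For every $\La$, $\gamma$ and $b$,
\begin{equation}\label{ratio}
\rho_T(x)=\int R(r,\omega)\,\bQ(dr,d\omega),\qquad\text{where } R(r,\omega)=\sigma_r(\omega)+\int_r^Tb(\omega_t)M_t(\omega)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
For every path $\omega$ on $[r,T]$,
\[
1=\Phi_{r,T}(\omega)+\int_r^Tb(\omega_t)\,u^b_t(\omega_t)\,\Phi_{t,T}(\omega)\,dt.
\]
Sum this over the particles that are alive and at $x$ at time $T$, using the birth time and the walk of each, and take expectations. The left side gives $\rho_T(x)$. By the Mecke formula, the first term on the right gives $\int\sigma_r\,d\bQ$.

For the second term, fix $t$ and apply the Markov property at time $t$. Each of the $N_t(z)$ living particles at $z$ has a future walk with law $\mathbf P_{t,z}$. Given that this walk is $\omega$, the particle survives with probability $H^\omega_t(N_t-\delta_z)$. The second term therefore gives
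\[
\int_0^Tdt\sum_zb(z)\,u_t^b(z)\,\bE_{t,z}[\Phi_{t,T}\,M_t;\ \omega_T=x].
\]
Now substitute \eqref{FK} for $u^b_t(z)$ and join the two paths at time $t$. Since $\Phi_{r,t}\Phi_{t,T}=\Phi_{r,T}$, the result is $\int\bigl(\int_r^Tb(\omega_t)M_t\,dt\bigr)\,d\bQ$.
\end{proof}

\noindent\emph{Heuristics.}
The ratio $\rho_T(x)/u^b_T(x)$ is thus an average of $R$, and $R$ does not involve $u^b$. It suffices to bound $R$ for each path. A particle that visits $\omega$ at time $t$ contributes to $M_t$ only if it would survive when made to follow $\omega$ from then on. It would have to win its encounters with the later visitors, so only the last few visitors matter. Each of them stays on $\omega$ for a mean time at most $G_T$, when time is weighted by $\gamma$. This suggests $R=O(1+G_T)$, however large the sample is.

One can regard $M$ as a flow on the tree of paths read backward from $(T,x)$, and $u^b_T(x)$ as a conductance of this tree. That point of view comes from Lyons's theorem on percolation and capacity \cite{lyons}. It motivated \eqref{ratio}, but will not be needed.

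\subsection{Survival along a path and proof of Theorem~\ref{T1}}

A particle which shares the site $z$ with $n$ others takes part in mergers at rate $\gamma(z)\varphi(n)$, where
\[
\varphi(n)=\sum_{k=1}^n\binom nk\lambda_{n+1,k+1}=\sum_{i=0}^{n-1}\int(1-p)^i\La(dp).
\]
We have $\varphi(0)=0$, $\varphi(1)=1$ and $0\le\varphi(n+1)-\varphi(n)\le1$. If $\La=\delta_0$, then $\varphi(n)=n$.

Fix $\omega$. For the system \emph{without} the tagged particle, and for $a>0$, put
\[
V_t=\int_t^T\gamma(\omega_s)\,\varphi(N_s(\omega_s))\,ds,\qquad W^a_t(\eta)=\E[e^{-aV_t}\mid N_t=\eta].
\]
The reason for this definition is the pathwise identity
\begin{equation}\label{last}
a\int_r^T\gamma(\omega_t)\,\varphi(N_t(\omega_t))\,e^{-aV_t}\,dt=1-e^{-aV_r}.
\end{equation}

Write $G=G_T$, and let $\alpha\in(0,1/2]$ be the solution of $2\alpha+e^{\alpha G}=2$. Since $\alpha G\le\log2$, convexity gives $e^{\alpha G}\le1+\alpha G/\log2\le1+\frac32\alpha G$. Therefore
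\begin{equation}\label{alpha}
1\le\frac{e^{\alpha G}}{2\alpha}=\frac1\alpha-1\le1+\tfrac32G.
\end{equation}

\begin{proposition}\label{Psurv}
For every $\La$ and every path $\omega$,
\begin{equation}\label{upper}
\sigma_t(\omega)\le\E e^{-\alpha V_t},\qquad M_t(\omega)\le e^{\alpha G}\,\E\bigl[N_t(\omega_t)e^{-\alpha V_t}\bigr].
\end{equation}
If $\La=\delta_0$, then also
\begin{equation}\label{lower}
\sigma_t(\omega)\ge\E e^{-V_t/2},\qquad M_t(\omega)\ge\E\bigl[N_t(\omega_t)e^{-V_t/2}\bigr].
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for every $a>0$,
\begin{equation}\label{lip}
e^{-aG}\,W^a_t(\eta)\le W^a_t(\eta+\delta_{\omega_t})\le W^a_t(\eta).
\end{equation}
Use the coupling of Lemma~\ref{Lcouple}(i) from time $t$. The extra particle increases $V_t$ by an amount between $0$ and
\[
\int_t^T\gamma(\omega_s)\one_{\{\omega'_s=\omega_s\}}\,ds.
\]
This variable is independent of $N$, and its mean is at most $G$ by \eqref{G}. Jensen's inequality gives \eqref{lip}.

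Next we add the tagged particle. Consider the counts of the other particles, killed when the tagged particle dies. Let $z=\omega_t$ and $n=\eta(z)$. At $z$ there are two kinds of mergers.
\begin{itemize}
\item At rate $\gamma(z)\binom nk\lambda_{n+1,k}$, some $k\ge2$ other particles merge without the tagged one. The new state is $\eta-(k-1)\delta_z$.
\item At rate $\gamma(z)\binom nk\lambda_{n+1,k+1}$, some $k\ge1$ other particles merge with the tagged one. With probability $1/(k+1)$ it survives, and the new state is $\eta-k\delta_z$.
\end{itemize}
All other transitions are as in $\mathcal A_t$. By \eqref{cons}, the killed process has generator $\mathcal A_t+\mathcal B_t$, where
\[
\mathcal B_tF(\eta)=\gamma(z)\sum_{k=1}^n\binom nk\lambda_{n+1,k+1}\Bigl[\frac{F(\eta-k\delta_z)}{k+1}-F\bigl(\eta-(k-1)\delta_z\bigr)\Bigr].
\]
On the other hand, $W^a$ satisfies the backward equation
\begin{equation}\label{back}
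(\partial_t+\mathcal A_t)W^a_t(\eta)=a\,\gamma(z)\varphi(n)\,W^a_t(\eta),\qquad W^a_T=1.
\end{equation}

Take $F=W^\alpha_t$. By the two inequalities in \eqref{lip}, each bracket in $\mathcal B_tF$ is at most
\[
\bigl(\tfrac12e^{\alpha G}-1\bigr)F\bigl(\eta-(k-1)\delta_z\bigr)=-\alpha F\bigl(\eta-(k-1)\delta_z\bigr)\le-\alpha F(\eta).
\]
With \eqref{back}, this gives $(\partial_t+\mathcal A_t+\mathcal B_t)W^\alpha\le0$. So $W^\alpha$, evaluated along the killed process and set to $0$ after killing, is a bounded supermartingale. Its value at time $T$ is the indicator of survival. Hence $H^\omega_t\le W^\alpha_t$. By \eqref{lip}, we also have $H^\omega_t(\eta-\delta_z)\le e^{\alpha G}W_t^\alpha(\eta)$ when $n\ge1$. The Markov property now gives \eqref{upper}.

If $\La=\delta_0$, only $k=1$ appears in $\mathcal B_t$. For $F=W^{1/2}_t$, the bracket is at least $-F(\eta)/2$ by \eqref{lip}. We obtain a submartingale, so $H^\omega_t\ge W^{1/2}_t$. Since $W_t^{1/2}(\eta-\delta_z)\ge W_t^{1/2}(\eta)$, this proves \eqref{lower}.
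\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $b=\gamma/2$, so that $\bQ$ has mass $u_T(x)$. Since $\varphi(n)=n$, \eqref{upper} and \eqref{last} give
\[
R(r,\omega)\le\E e^{-\alpha V_r}+\frac{e^{\alpha G}}{2\alpha}\,\E\bigl[1-e^{-\alpha V_r}\bigr]\le1+\tfrac32G,
\]
where the last step is \eqref{alpha}. In the same way, \eqref{lower} gives
\[
R(r,\omega)\ge\E e^{-V_r/2}+\E\bigl[1-e^{-V_r/2}\bigr]=1.
\]
Both bounds now follow from Proposition~\ref{Pratio}.
\end{proof}

\subsection{Multiple mergers and proof of Theorem~\ref{T2}}

In this subsection $\gamma$, $j$ and $q$ are as in Theorem~\ref{T2}. In particular $g_\infty<\infty$, so $\alpha$ is bounded below uniformly in $T$. The new difficulty is that $\varphi(n)$ may be much smaller than $n$. We must show that crowded sites contribute little.

\begin{lemma}\label{Lbounded}
If $f\le m$, then $U\le\rho\le CU$ for every $\La$, where $C=C(m,C_0,\delta)$.
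\end{lemma}

\begin{proof}
The lower bound is Lemma~\ref{Llower}. For the upper bound take $b\equiv1$. For any $\ell\ge1$ we have $n\le\ell\varphi(n)+n\one_{\{n>\ell\}}$. Since $e^{\alpha G}\le2$, it follows from \eqref{ratio}, \eqref{upper} and \eqref{last} that
\begin{equation}\label{crowd}
\rho_T(x)\le U_T(x)\Bigl(1+\frac{2\ell}\alpha+2\int_0^T\sup_z\E[N_t(z);N_t(z)>\ell]\,dt\Bigr).
\end{equation}
We use this twice, first with large $\ell$ and then with $\ell=1$. Put
\[
\bar\rho_t=\sup_z\rho_t(z),\qquad D_t=\sup_z\E[N_t(z)(N_t(z)-1)].
\]

Fix $\eps=\min(1,\delta)/4$. Each $N_t(z)$ is dominated by a Poisson variable with mean $m$, so $\E[N_t(z)^2;N_t(z)>\ell]\le C\ell^{-1/\eps}$. By comparison, $U_T\le\min(m,1/T)$. Taking $\ell=(1+T)^\eps$ in \eqref{crowd}, and then splitting $\E N_T(z)^2$ at the same level, we get for all $T$
\begin{equation}\label{apriori}
\bar\rho_T\le C(1+T)^{\eps-1},\qquad D_T\le C(1+T)^{2\eps-1}.
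\end{equation}

We now improve the second bound. Fix $s\ge1$ and a site $y$, and let $Y=\sum_zN_s(z)p_s(z,y)$. Given $N_s$, the variable $N_{2s}(y)$ is dominated by a sum of independent Bernoulli variables with total mean $Y$. Hence
\begin{equation}\label{fact}
\E[N_{2s}(y)(N_{2s}(y)-1)]\le\E Y^2\le\bar\rho_s^{\,2}+\operatorname{Var}Y.
\end{equation}
For $r\le s$, let $F_r(\eta)=\E[Y\mid N_r=\eta]$ and $\beta_r(z)=p_{2s-r}(z,y)$. By Lemma~\ref{Lcouple}(i) and \eqref{heat},
\[
0\le F_r(\eta+\delta_z)-F_r(\eta)\le\beta_r(z),\qquad\|\beta_r\|^2\le C_0s^{-1-\delta}.
\]
The martingale $F_r(N_r)$ ends at $Y$. Its initial value has variance at most $m\|\beta_0\|^2$, by the Poincar\'e inequality for Poisson variables. Its squared jump is at most $\beta_r(z)^2+\beta_r(z')^2$ when a block moves from $z$ to $z'$, at most $\beta_r(z)^2$ when a block is killed at $z$, and at most $(k-1)^2\beta_r(z)^2$ when $k$ blocks merge at $z$. Moreover $\sum_kk(k-1)\binom nk\lambda_{n,k}=n(n-1)$. Using the symmetry of $q$, the bound $q(z)\le1$ and \eqref{apriori}, we obtain
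\[
\operatorname{Var}Y\le C_0s^{-1-\delta}\Bigl(m+\int_0^s(2\bar\rho_r+D_r)\,dr\Bigr)\le Cs^{2\eps-1-\delta}.
\]
By \eqref{fact}, $D_{2s}\le C(s^{2\eps-2}+s^{2\eps-1-\delta})$ for $s\ge1$. Thus $\int_0^\infty D_t\,dt\le C$. Since $\E[N_t(z);N_t(z)>1]\le D_t$, the lemma follows from \eqref{crowd} with $\ell=1$.
\end{proof}

Unbounded samples are handled by running the branching equation for one unit of time. As in \cite{bms}, we compare Wright--Fisher noise with branching noise in the dual process. Write $\rho^f$ to show the dependence on $f$.

\begin{lemma}\label{Llayer}
For $0\le s\le t$, we have $e^{-s}\rho^{u_s}_{t-s}\le\rho^f_t\le e^s\rho^{u_s}_{t-s}$.
\end{lemma}

\begin{proof}
Let $X$ be the system of interacting $\La$-Wright--Fisher processes on $[0,1]^S$. Its generator sends a $C^2$ function $F$ to
\[
\ip{LX}{\nabla F}+\sum_z\int\frac{\La(dp)}{p^2}\Bigl[X_zF\bigl(X+p(1-X_z)\delta_z\bigr)+(1-X_z)F(X-pX_z\delta_z)-F(X)\Bigr],
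\]
where the integrand at $p=0$ is defined by continuity. This process exists, and it satisfies the usual moment duality with $N$ for the function $\prod_z(1-X_z)^{\eta(z)}$; see \cite[Theorems 4.5.4 and 4.4.11]{ek}. Start from $X(0)=\eps\delta_x$. Averaging the duality over the Poisson sample gives
\begin{equation}\label{dual}
\E\bigl[1-e^{-\ip{X(t)}f}\bigr]=\E\bigl[1-(1-\eps)^{N_t(x)}\bigr]=\eps\rho_t^f(x)+o(\eps).
\end{equation}

For $r\in[t-s,t]$, write $X_z=X_z(r)$, $\theta_z=u_{t-r}(z)$, $w_z=X_z\theta_z$ and $w=\sum_zw_z$. By \eqref{pde}, the migration terms cancel in the drift of $e^{-w}$, which equals $e^{-w}\sum_z\Delta_z$ with
\[
\Delta_z=X_z\bigl[\psi(\theta_z-w_z)-\psi(\theta_z)\bigr]+(1-X_z)\psi(-w_z).
\]
For $\theta\ge0$ we have $0\le\psi'(\theta)\le\theta$ and $0\le\psi(-\theta)\le e^\theta-1$. Hence $-w_z^2\le\Delta_z\le e^{w_z}-1$. Since $w_z^2\le e^{w_z}-1$ and $\sum_z(e^{w_z}-1)\le e^w-1$, the drift is at most $1-e^{-w}$ in absolute value. By Gronwall's lemma, the values of $\E[1-e^{-w}]$ at $r=t$ and $r=t-s$ differ by a factor of at most $e^s$. Apply \eqref{dual} to both, divide by $\eps$ and let $\eps\to0$.
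\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose first that $f\le m$, so that $u\le m$. The function $\psi(\theta)/\theta^2$ is nonincreasing, so on $(0,m]$ it lies between $c=\psi(m)/m^2$ and $1/2$. Hence $u$ is a supersolution of \eqref{U} and $cu$ is a subsolution. This gives $cu\le U\le u$, and Lemma~\ref{Lbounded} proves the theorem for bounded $f$.

Now assume \eqref{grey} and let $f$ be arbitrary. For $t\le1$, use Lemma~\ref{Llayer} with $s=t$. For $t>1$, use it with $s=1$. By comparison $u_1\le v(1)<\infty$, so the bounded case applies to the initial intensity $u_1$ with $m=v(1)$. It shows that $\rho^{u_1}_{t-1}\asymp u_t$, with constants depending only on $\La$, $C_0$ and $\delta$.
\end{proof}

\section{Coalescing random walks and consequences}\label{Scons}

\begin{proof}[Proof of Theorem~\ref{T3}]
The lower bound in (i) is Lemma~\ref{Llower}. The upper bound follows from Lemma~\ref{Lcouple}(ii) and Theorem~\ref{T1} with $\gamma\equiv2$.

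For (ii), take $\gamma$ constant and $j=0$. By comparison $u_t\le2/(\gamma t)$ for every $f$, so
\[
\rho_t^\infty(x)\le\bigl(1+\tfrac32\gamma g_t\bigr)\frac2{\gamma t}.
\]
Letting $\gamma\to\infty$ and $f\uparrow\infty$ gives the bound $3g_t/t$.

It remains to recall the standard bound on $g_t$ for an infinite graph with unit rates. Let $k=p_t(x,\cdot)$ for the walk killed outside a finite set. Summing the increments of $k^2$ along a self-avoiding path from $x$ to infinity gives $k(x)^2\le2\|k\|\,\ip k{-Lk}^{1/2}$. By the spectral theorem, $\|k\|^2\le k(x)$ and $\ip k{-Lk}\le k(x)/(et)$. Hence $p_t(x,x)\le2/\sqrt{et}$. Since $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$, we get $3g_t\le12\sqrt{t/e}\le8\sqrt t$.
\end{proof}

From here on we work on the original set $S$, without truncation.

\begin{proof}[Proof of Corollary~\ref{Cvoter}]
Take $f=0$ and $j=\one_K$. Let $\xi_s$ be the set of sites which hold the initial opinion of $x$ at time $s$. By the duality between the voter model and coalescing random walks \cite{lig},
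\[
\rho_T^\infty(x)=\E\Bigl[1-\exp\Bigl(-\int_0^T|\xi_s\cap K|\,ds\Bigr)\Bigr].
\]
Once the opinion reaches a site of $K$, it stays there at least for an exponential time with rate at most $1$. Hence $\lim_T\rho^\infty_T(x)$ lies between $\pi_K(x)/2$ and $\pi_K(x)$.

As $T\to\infty$, $U_T$ increases to a function $U_\infty\le1$ with $LU_\infty=U_\infty^2-\one_K$. The function $h_K$ equals $1$ on $K$ and satisfies $Lh_K=h_K^2$ off $K$. It is the smallest nonnegative function $h$ with $h\ge1$ on $K$ and $Lh\le h^2$ off $K$. Now $h_K$ is a supersolution of \eqref{U}, so $U_\infty\le h_K$. On $K$ we have $U_\infty^2+U_\infty\ge1$, so $2U_\infty\ge1$ there, and minimality gives $h_K\le2U_\infty$. The first claim follows from Theorem~\ref{T3}(i).

On $\Z^4$, let $h=h_{\{0\}}$. Its order is known \cite{zhu}, and we include the short argument. Put $B(x)=(|x|^2\log|x|)^{-1}$. Taylor's formula gives $LB(x)\sim B(x)^2/4$ as $|x|\to\infty$. Outside a large ball, therefore, $L(CB)\le(CB)^2$ for $C\ge1$ and $L(cB)\ge(cB)^2$ for $0<c\le1/8$. The function $h$ is positive. It tends to $0$ at infinity, because $U_\infty$ is bounded by the Green function. Choose $c$ and $C$ so that $cB\le h\le CB$ on the boundary of the ball. The maximum principle extends these inequalities to its exterior.
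\end{proof}

\begin{proof}[Proof of Corollary~\ref{Ccap}]
Let $\Gamma_t(y,z)=\int_0^\infty e^{-s/t}p_s(y,z)\,ds$. By classical potential theory,
\[
\Cp_t(A)^{-1}=\min_\nu\sum_{y,z}\nu(y)\nu(z)\Gamma_t(y,z),
\]
where $\nu$ ranges over probability measures on $A$. In particular $\Cp_t(\{0\})^{-1}=\Gamma_t(0,0)$.

The difference of two independent walks is a walk run at twice the speed. So the walks from $y$ and $z$ meet by time $t$ with probability at most $e^2\,\Gamma_t(y,z)/\Gamma_t(0,0)$. The blocks $B$ at time $t$ partition $A$, and $N_t^A\ge1/\sum_B\nu(B)^2$. Take the minimizing $\nu$ and use Jensen's inequality to get
\[
\E N_t^A\ge e^{-2}\,\Gamma_t(0,0)\Cp_t(A).
\]

For the upper bound take $f=\one_A$ and $j=0$. The Poisson sample contains each point of $A$ with probability $1-e^{-1}$, so it meets each block with at least this probability. By Theorem~\ref{T3}(i) and Lemma~\ref{Lcap} below,
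\[
(1-e^{-1})\,\E N^A_t\le\sum_x\rho_t^\infty(x)\le(1+3g_t)\sum_xU_t(x)\le C(1+3g_t)\Cp_t(A).
\]
For $t\ge1$ we have $g_t\le e\,\Gamma_t(0,0)$ and $\Gamma_t(0,0)\ge1/2$, which proves the first claim. The second follows by letting $t\to\infty$.
\end{proof}

\section*{Appendix: A capacity estimate}

The following lemma is a lattice version of the test function argument of Baras and Pierre \cite{bp}.

\begin{lemma}\label{Lcap}
Let $U$ solve \eqref{U} on $\Z^d$ with $f=\one_A$ and $j=0$, where $A$ is finite. Then $\sum_xU_T(x)\le C\Cp_T(A)$ for all $T>0$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $h\in\ell^2(\Z^d)$ be equal to $1$ on $A$. Truncation does not increase the energy, so we may assume $0\le h\le1$. Put $h_t=e^{tL}h$, $\chi=1-h_t$ and
\[
E_k(x)=\frac1{2d}\sum_{y\sim x}|h_t(y)-h_t(x)|^k.
\]

We first show that
\begin{equation}\label{GN}
\sum_xE_4(x)\le C\|Lh_t\|^2.
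\end{equation}
Fix a unit vector $\mathbf e$. Let $a(x)=h_t(x+\mathbf e)-h_t(x)$ and $a'(x)=a(x-\mathbf e)$. Summation by parts and the Cauchy--Schwarz inequality give
\[
\sum a^4=\sum h_t\,(a'^3-a^3)\le\tfrac32\sum|a-a'|\,(a^2+a'^2)\le3\|a-a'\|\Bigl(\sum a^4\Bigr)^{1/2}.
\]
By Plancherel's formula, $\|a-a'\|\le2d\|Lh_t\|$. This proves \eqref{GN}.

Next, $(\chi+s)^4-\chi^4\le4\chi^3s+8\chi^2s^2+3s^4$ for all real $s$, and $\partial_t\chi=L\chi=-Lh_t$. Hence
\[
(\partial_t+L)\chi^4\le8\chi^2\bigl(|Lh_t|+E_2\bigr)+3E_4.
\]
The function $U_t$ is summable and bounded by $1$. Using $8\beta\beta'-\beta^2\le16\beta'^2$ with $\beta=U\chi^2$, and then $E_2^2\le E_4$ and \eqref{GN}, we obtain
\[
\frac d{dt}\ip U{\chi^4}=\ip U{(\partial_t+L)\chi^4}-\ip{U^2}{\chi^4}\le\sum_x\Bigl[16\bigl(|Lh_t|+E_2\bigr)^2+3E_4\Bigr]\le C\|Lh_t\|^2.
\]
At time $0$ we have $\ip U{\chi^4}=0$, and $\int_0^\infty\|Lh_t\|^2dt\le\frac12\ip h{-Lh}$. So the sites with $h_T\le1/2$ contribute at most $C\ip h{-Lh}$ to $\sum_xU_T(x)$. There are at most $4\|h\|^2$ other sites, and $U_T\le1/T$ at each of them. Taking the infimum over $h$ completes the proof.
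\end{proof}

\begin{thebibliography}{99}\small

\bibitem{abl} Angel, O., Berestycki, N. and Limic, V. (2012). Global divergence of spatial coalescents. \emph{Probab. Theory Related Fields} \textbf{152} 625--679.

\bibitem{bp} Baras, P. and Pierre, M. (1984). Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures. \emph{Applicable Anal.} \textbf{18} 111--149.

\bibitem{bms} Barnes, C., Mytnik, L. and Sun, Z. (2024). On the coming down from infinity of coalescing Brownian motions. \emph{Ann. Probab.} \textbf{52} 67--92.

\bibitem{ben} Benjamini, I., Foxall, E., Gurel-Gurevich, O., Junge, M. and Kesten, H. (2016). Site recurrence for coalescing random walk. \emph{Electron. Commun. Probab.} \textbf{21}.

\bibitem{bbl1} Berestycki, J., Berestycki, N. and Limic, V. (2010). The $\La$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} \textbf{38} 207--233.

\bibitem{bbl2} Berestycki, J., Berestycki, N. and Limic, V. (2014). A small-time coupling between $\La$-coalescents and branching processes. \emph{Ann. Appl. Probab.} \textbf{24} 449--475.

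\bibitem{vdbk} van den Berg, J. and Kesten, H. (2000). Asymptotic density in a coalescing random walk model. \emph{Ann. Probab.} \textbf{28} 303--352.

\bibitem{blg} Bertoin, J. and Le Gall, J.-F. (2006). Stochastic flows associated to coalescent processes. III. Limit theorems. \emph{Illinois J. Math.} \textbf{50} 147--181.

\bibitem{bcl} Bramson, M., Cox, J. T. and Le Gall, J.-F. (2001). Super-Brownian limits of voter model clusters. \emph{Ann. Probab.} \textbf{29} 1001--1032.

\bibitem{bg} Bramson, M. and Griffeath, D. (1980). Asymptotics for interacting particle systems on $\Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{53} 183--196.

\bibitem{cdp} Cox, J. T., Durrett, R. and Perkins, E. A. (2000). Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} \textbf{28} 185--234.

\bibitem{ek} Ethier, S. N. and Kurtz, T. G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

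\bibitem{hlyz} Hermon, J., Li, S., Yao, D. and Zhang, L. (2022). Mean field behavior during the Big Bang regime for coalescing random walks. \emph{Ann. Probab.} \textbf{50} 1813--1884.

\bibitem{ll} Le Gall, J.-F. and Lin, S. (2015). The range of tree-indexed random walk in low dimensions. \emph{Ann. Probab.} \textbf{43} 2701--2728.

\bibitem{lig} Liggett, T. M. (1985). \emph{Interacting Particle Systems}. Springer, New York.

\bibitem{ls} Limic, V. and Sturm, A. (2006). The spatial $\La$-coalescent. \emph{Electron. J. Probab.} \textbf{11} 363--393.

\bibitem{lyons} Lyons, R. (1992). Random walks, capacity and percolation on trees. \emph{Ann. Probab.} \textbf{20} 2043--2088.

\bibitem{merle} Merle, M. (2008). Hitting probability of a distant point for the voter model started with a single 1. \emph{Ann. Probab.} \textbf{36} 807--861.

\bibitem{pit} Pitman, J. (1999). Coalescents with multiple collisions. \emph{Ann. Probab.} \textbf{27} 1870--1902.

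\bibitem{sag} Sagitov, S. (1999). The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} \textbf{36} 1116--1125.

\bibitem{sch} Schweinsberg, J. (2000). A necessary and sufficient condition for the $\La$-coalescent to come down from infinity. \emph{Electron. Commun. Probab.} \textbf{5} 1--11.

\bibitem{zhu} Zhu, Q. On the critical branching random walk. I: Branching capacity and visiting probability. Preprint (2016). III: The critical dimension. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{57} (2021) 73--93.

\end{thebibliography}

\end{document}
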